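\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=false]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{\scshape Theorem}
\newtheorem{lemma}[theorem]{\scshape Lemma}
\theoremstyle{definition}
\newtheorem{remark}{\scshape Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\p}{\partial}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\Curl}{Curl}
\DeclareMathOperator{\cof}{cof}

\title{A short proof of two-sided Sobolev regularity\\ for Euler vortex patches}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent
{\bf Abstract.} {\small We give a short proof of two theorems of Coutand and Shkoller. In 2-D, a vortex patch with an $H^{k-0.5}$ contour has an $H^k$ velocity on each side of the contour. In 3-D, patches with this regularity exist for a positive time and are unique. Both results are proved for every integer $k\ge3$, and both follow from one estimate: the second-order Riesz transforms preserve piecewise Sobolev regularity. That estimate is obtained by induction from Plancherel's theorem and the divergence theorem. With it, the 3-D problem becomes an ordinary differential equation in a Banach space.}

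\tableofcontents

\section{Introduction}

\subsection{The incompressible Euler equations}
The boundary of a planar vortex patch remains smooth for all time. This was proved by Chemin \cite{Ch}, Bertozzi \& Constantin \cite{BC}, and Serfati \cite{Se94}; see also Bae \& Kelliher \cite{BK} and Radu \cite{Ra}. In 3-D, Gamblin \& Saint Raymond \cite{GS} constructed patches with $C^{1,\alpha}$ boundary for a short time. The H\"older theory was continued by Zhang \& Qiu \cite{ZQ} and Huang \cite{Hu}, and is reviewed by Sueur \cite{Su}.

Coutand \& Shkoller \cite{CS} showed that, in Sobolev spaces, the velocity on either side of the patch boundary is half a derivative smoother than the boundary itself. Our purpose is to give a simpler proof of their results. They concern the system
\begin{equation}\label{euler}
u_t+\nabla_u u+\nabla p=0\,,\qquad \dv u=0\,,
\end{equation}
for a velocity $u$ and a pressure $p$ in dimension $d=2$ or $3$, where $\nabla_u=u\cdot\nabla$.

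\subsection{The 2-D vortex patch problem}
A 2-D vortex patch is a solution on $\Omega=\R^2$ whose vorticity at time $t$ is the indicator function of a bounded, simply connected open set $\Omega^+(t)$. We write $\Gamma(t)$ for the boundary of this set and $\Omega^-(t)$ for its exterior. The velocity is
\begin{equation}\label{BS}
u(x,t)=\frac1{2\pi}\int_{\Omega^+(t)}\nabla^\perp\log|x-y|\,dy\,,\qquad \nabla^\perp=(-\p_2,\p_1)\,.
\end{equation}
Let $z(\cdot,t):\Sph^1\to\Gamma(t)$ parameterize the contour, and set
\[
|z|_*(t)=\inf_{\theta_1\ne\theta_2}\frac{|z(\theta_1,t)-z(\theta_2,t)|}{|\theta_1-\theta_2|}\,,
\]
where the denominator is the distance on the circle. The hypothesis of the 2-D theorem of \cite{CS} is the contour bound
\begin{equation}\label{bounds}
\frac1{|z|_*(t)}+\|z(\cdot,t)\|_{H^{k-0.5}(\Sph^1)}+\|\nabla u(\cdot,t)\|_{L^\infty(\R^2)}\le F(t)<\infty\,.
\end{equation}
We may assume that $F\ge1$.

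\subsection{The 3-D vortex patch problem}
As in \cite{CS}, the 3-D problem is posed on the torus $\Omega=\T^3=(\R/2\ell\mathbb{Z})^3$, with periodic velocity and pressure. Let $\Omega^+(0)$ be diffeomorphic to a ball, with boundary $\Gamma(0)$ diffeomorphic to $\Sph^2$ and exterior $\Omega^-(0)$. The initial velocity $u_0$ and vorticity $\omega_0=\curl u_0$ satisfy
\begin{subequations}\label{data}
\begin{gather}
\dv u_0=0\,,\qquad \int_\Omega u_0\,dx=0\,,\\
\omega_0=0\ \text{ in }\Omega^-(0)\,,\qquad \omega_0^+\cdot n=0\ \text{ and }\ \omega_0^+\times n\ne0\ \text{ on }\Gamma(0)\,.
\end{gather}
\end{subequations}
Here $n$ is the unit normal pointing out of the patch, and the superscripts $\pm$ denote restriction to the two sides. The sets $\Omega^\pm(t)$ and $\Gamma(t)$ are the images of $\Omega^\pm(0)$ and $\Gamma(0)$ under the flow of $u$.

A compact embedded hypersurface is \emph{of class} $H^{k-0.5}$ if it has a local parameterization by an $H^{k-0.5}$ immersion near each of its points. Using local graphs gives the same class (Remark \ref{rem:graph}).

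\subsection{Statement of the main results}
The following are Theorems 1 and 2 of \cite{CS}. Throughout, $k$ is an integer, and $\cP$ denotes a polynomial that depends only on $k$ and may change from line to line.

\begin{theorem}[The velocity of a 2-D patch]\label{thm1}
Let $k\ge3$, and let $u$ be a 2-D vortex patch satisfying \eqref{bounds} for $t\in[0,\infty)$. Then for each $t$,
\begin{equation}\label{main2d}
\|u\|_{L^\infty(\R^2)}+\|\nabla u^+\|_{H^{k-1}(\Omega^+(t))}+\|\nabla u^-\|_{H^{k-1}(\Omega^-(t))}\le\cP(F(t))\,.
\end{equation}
Consequently, for every $R>0$,
\begin{equation}\label{main2d'}
\|u^+\|_{H^k(\Omega^+(t))}+\|u^-\|_{H^k(\Omega^-(t)\cap B(0,R))}\le(1+R)\,\cP(F(t))\,.
\end{equation}
For $R=R(t)=CF(t)$, with $C$ a large constant, the ball contains $\Gamma(t)$ and the right-hand side is a polynomial $G(t)$ in $F(t)$.
\end{theorem}

\begin{theorem}[Existence, uniqueness and regularity of 3-D patches]\label{thm2}
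Let $k\ge3$, and let $\Gamma(0)$ be of class $H^{k-0.5}$. Suppose that $u_0\in H^1(\Omega)$ satisfies \eqref{data} and that $u_0^\pm\in H^k(\Omega^\pm(0))$. Then, for some $T>0$, the system \eqref{euler} has a solution $u\in W^{1,\infty}(\Omega\times(0,T))$ with $u(\cdot,0)=u_0$, and this solution is unique in $L^2(0,T;W^{1,\infty}(\Omega))$. At each $t\in[0,T]$ it satisfies the patch conditions \eqref{data} relative to $\Gamma(t)$, the surface $\Gamma(t)$ is of class $H^{k-0.5}$, and $u^\pm(\cdot,t)\in H^k(\Omega^\pm(t))$.
\end{theorem}

\begin{remark}
Theorem \ref{thm1} is proved in \cite{CS} for $k\ge4$, and the case $k=3$ is asserted there in a remark. Our argument treats all $k\ge3$ alike, and does not use the last term on the left of \eqref{bounds}.
\end{remark}

\begin{remark}
The construction in Theorem \ref{thm2} does not use (\ref{data}b), so it also allows nonzero vorticity on both sides of $\Gamma(0)$.
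\end{remark}

The proofs in \cite{CS} flatten the interface and develop a regularity theory for transmission problems with Sobolev-class coefficients, by means of horizontal mollifiers and commutator estimates. The 3-D solution is then found with the Schauder--Tychonoff theorem, and a further argument identifies its divergence and curl. Here the only operators that are estimated have constant coefficients, the 3-D solution comes from Picard's theorem, and its divergence and curl are prescribed from the start. The background we need on Sobolev spaces is collected in the appendix.

Several of the ideas have earlier sources. Serfati \cite{Se94} (see \cite{BK}) observed that $\nabla u$ becomes H\"older continuous once a suitable multiple of the vorticity is subtracted. Our key estimate, Theorem \ref{thm:key}, repeats a subtraction of this kind at each order of differentiation. In the plane, the regularity of $\nabla u^+$ is a question about the Beurling transform of a domain, which was studied by Cruz \& Tolsa \cite{CT} and Prats \cite{Pr}. The closest argument that we know is due to Pan \& Zhang \cite{PZ}, who bound the truncated Beurling transform on $W^{k,p}$ by extending the unit tangent and using an induction formula for the boundary Cauchy integral. Theorem \ref{thm:key} is a two-sided, real-variable counterpart that also works in 3-D.

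The treatment of the Euler equations as an ODE in Lagrangian variables goes back to Ebin \& Marsden \cite{EM}. We use Cauchy's form of the equations, following Frisch \& Zheligovsky \cite{FZ}. They work in H\"older spaces, but point out that their method needs only an algebra of functions on which $\p_i\p_j\Delta^{-1}$ is bounded. We show that the piecewise Sobolev spaces used in \cite{CS} are such algebras.

\medskip\noindent
{\bf Notation.} Repeated indices are summed, $(\nabla v)_{ij}=\p_jv^i$, and $A:B=A_{ij}B_{ij}$. The cofactor matrix of $A$ is $\cof A$, and $B_\delta$ is the ball of radius $\delta$ about the origin.

\subsection{Outline of the paper}
Section \ref{sec:two} states the key estimate. It requires an extension of the normal, which is constructed in Section \ref{sec:normal}. Theorems \ref{thm1} and \ref{thm2} are deduced in Sections \ref{sec:2d} and \ref{sec:3d}. The key estimate is proved in Section \ref{sec:key}, independently of Sections \ref{sec:normal}--\ref{sec:3d}.

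\section{A two-phase estimate for the Riesz transforms}\label{sec:two}
Let $\Omega$ be $\R^2$ or $\T^3$. Let $\Omega^+\subset\Omega$ be a bounded $C^1$ domain with boundary $\Gamma$, exterior $\Omega^-$, and indicator function $\chi$. The piecewise Sobolev space $\cH^m$ consists of the functions $f\in L^2(\Omega)$ for which
\[
\|f\|_{\cH^m}^2=\|f^+\|_{H^m(\Omega^+)}^2+\|f^-\|_{H^m(\Omega^-)}^2<\infty\,.
\]
Let $R_{ij}=\p_i\p_j\Delta^{-1}$ be the Fourier multiplier with symbol $\zeta_i\zeta_j/|\zeta|^2$, taken to be $0$ at $\zeta=0$. By Plancherel's theorem it is bounded on each $H^m(\Omega)$. The entries of a velocity gradient are linear combinations of these operators applied to the vorticity, so we need to know how they act across $\Gamma$.

\begin{theorem}\label{thm:key}
Let $s\ge2$ be an integer, and suppose that a matrix field $\Pi\in H^s(\Omega)$ equals $n\otimes n$ on $\Gamma$. Then for $m=0,\dots,s$ and $f\in H^m(\Omega)$,
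\begin{equation}\label{key}
\|R_{ij}(\chi f)\|_{\cH^m}\le C\big(1+\|\Pi\|_{H^s(\Omega)}\big)^m\|f\|_{H^m(\Omega)}\,,
\end{equation}
where $C$ depends only on $s$ and $\Omega$.
\end{theorem}

\section{Extending the normal to $\Gamma$}\label{sec:normal}

\begin{lemma}\label{lem:normal}
If $\Gamma$ is of class $H^{k-0.5}$ with $k\ge3$, then there is $\Pi\in H^{k-1}(\Omega)$ such that $\Pi=n\otimes n$ on $\Gamma$. For a planar contour satisfying \eqref{bounds}, we can arrange that $\|\Pi\|_{H^{k-1}(\R^2)}\le\cP(F)$.
\end{lemma}

\begin{proof}
{\bf Step 1. The construction.} Fix $x_0\in\Gamma$ and a local parameterization $z$ with $z(0)=x_0$. By the trace theorem there is an $H^k$ map $Z$, defined near $0\in\R^d$, with $Z(y',0)=z(y')$. Adding a constant vector times $y_d$, we arrange that $\p_dZ(0)=n(x_0)$. Then $Z$ is $C^1$ and $\nabla Z(0)$ is invertible, so $Z$ is a diffeomorphism on a neighborhood of some closed ball $\overline{B_\delta}$. Choose $r>0$ so that
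\begin{equation}\label{r}
B(x_0,r)\subset Z(B_\delta)\,,\qquad \Gamma\cap B(x_0,r)\subset z(\{|y'|<\delta\})\,.
\end{equation}
By Lemma \ref{lem:comp}, $Z^{-1}\in H^k(B(x_0,r))$. Its last component $\rho$ vanishes on $\Gamma\cap B(x_0,r)$, and $|\nabla\rho|\ge1/\|\nabla Z\|_{L^\infty}$. By Lemma \ref{lem:prod}, the matrix field
\[
\frac{\nabla\rho\otimes\nabla\rho}{|\nabla\rho|^2}
\]
belongs to $H^{k-1}(B(x_0,r))$, and it equals $n\otimes n$ on $\Gamma$. We obtain $\Pi$ by gluing finitely many of these fields with a partition of unity.

\medskip\noindent
{\bf Step 2. The bound in 2-D.} We may take $\|Z\|_{H^k(B_1)}\le CF$. The columns of $\nabla Z(0)$ are orthogonal and have length at least $1/F$. Moreover, $|\nabla Z(y)-\nabla Z(0)|\le CF|y|^{1/2}$ by Lemma \ref{lem:prod}. Hence, for $\delta=cF^{-4}$ with $c$ small,
\[
|Z(y)-Z(\tilde y)|\ge\frac{|y-\tilde y|}{2F}\qquad\text{for }y,\tilde y\in B_{2\delta}\,.
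\]
This gives the first inclusion in \eqref{r} with $r=\delta/(2F)$, and $|z|_*\ge1/F$ gives the second. The curve $\Gamma$ has length at most $CF$, so it is covered by $CF/r$ balls of radius $r/2$ centered on it. The partition of unity can therefore be chosen with derivatives up to order $k-1$ bounded by $\cP(F)$. The bounds in Lemmas \ref{lem:prod} and \ref{lem:comp} are polynomial, so $\|\Pi\|_{H^{k-1}}\le\cP(F)$.
\end{proof}

\begin{remark}\label{rem:graph}
Rotate the coordinates so that $\p_d\rho(x_0)\ne0$. By Lemma \ref{lem:comp}, the map $x\mapsto(x',\rho(x))$ has a local $H^k$ inverse. The trace of this inverse on $\{y_d=0\}$ exhibits $\Gamma$ near $x_0$ as the graph of an $H^{k-0.5}$ function.
\end{remark}

\section{The velocity of a 2-D vortex patch: Proof of Theorem \ref{thm1}}\label{sec:2d}
Fix $t$. By \eqref{bounds}, $\overline{\Omega^+(t)}\subset B(0,R(t))$ with $R(t)=CF(t)\ge1$, so \eqref{BS} gives $|u|\le CR(t)$. Choose a cut-off function $f$ that equals $1$ on this ball and satisfies $\|f\|_{H^{k-1}(\R^2)}\le CR(t)$. Then $\chi=\chi f$, and by \eqref{BS} each entry of $\nabla u$ has the form $\pm R_{ij}(\chi f)$. Lemma \ref{lem:normal} and Theorem \ref{thm:key}, with $m=s=k-1$, give
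\[
\|\nabla u\|_{\cH^{k-1}}\le C\big(1+\|\Pi\|_{H^{k-1}}\big)^{k-1}\|f\|_{H^{k-1}}\le\cP(F(t))\,.
\]
This proves \eqref{main2d}. The estimate \eqref{main2d'} follows because $\|u\|_{L^2(B(0,R))}\le\sqrt\pi R\,\|u\|_{L^\infty}$ for every $R$. \qed

\section{Existence and regularity of 3-D vortex patches: Proof of Theorem \ref{thm2}}\label{sec:3d}
In this section $\Omega=\T^3$, and $\cH^{k-1}$ is defined using the fixed sets $\Omega^\pm=\Omega^\pm(0)$ and $\Gamma=\Gamma(0)$. By Lemma \ref{lem:prod}, $\cH^{k-1}$ is an algebra and embeds in $L^\infty(\Omega)$.

\subsection{The two-phase div-curl problem}
Define the Banach spaces
\begin{align*}
X&=\Big\{v\in H^1(\Omega;\R^3):\ \nabla v\in\cH^{k-1},\ \textstyle\int_\Omega v=0\Big\}\,,\\
Y&=\Big\{(g,\omega)\in\cH^{k-1}\times(\cH^{k-1})^3:\ \textstyle\int_\Omega g=0,\ \int_\Omega\omega=0,\ \dv\omega=0\text{ in }\mathcal D'(\Omega)\Big\}\,.
\end{align*}
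The norm of $X$ is $\|\nabla v\|_{\cH^{k-1}}$, and $Y$ carries the product norm. Note that $X$ embeds in $W^{1,\infty}(\Omega)$ and that $u_0\in X$.

\begin{lemma}\label{lem:iso}
The map $L_0v=(\dv v,\curl v)$ is an isomorphism from $X$ onto $Y$.
\end{lemma}

\begin{proof}
Given $(g,\omega)\in Y$, Fourier series show that
\[
v=\nabla\Delta^{-1}g-\curl\Delta^{-1}\omega
\]
is the only mean-zero $H^1$ field with $\dv v=g$ and $\curl v=\omega$. It therefore suffices to show that each $R_{ij}$ is bounded on $\cH^{k-1}$. Using Sobolev extensions from $\Omega^+$ and $\Omega^-$, we write $f\in\cH^{k-1}$ as $f_0+\chi f_1$, with $\|f_0\|_{H^{k-1}(\Omega)}+\|f_1\|_{H^{k-1}(\Omega)}\le C\|f\|_{\cH^{k-1}}$. Plancherel's theorem bounds $R_{ij}f_0$, while Lemma \ref{lem:normal} and Theorem \ref{thm:key} bound $R_{ij}(\chi f_1)$.
\end{proof}

\subsection{An ordinary differential equation for the flow}
For a displacement $\xi\in X$, put $\eta(x)=x+\xi(x)$ and define
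\[
L_\xi v=\big(\cof\nabla\eta:\nabla v\,,\ \nabla v^i\times\nabla\eta^i\big)\,,\qquad v\in X\,.
\]
For $\xi=0$ this is the operator of Lemma \ref{lem:iso}. Both components lie in the algebra $\cH^{k-1}$. They can also be written as
\[
\dv\big((\cof\nabla\eta)^Tv\big)\qquad\text{and}\qquad\curl\big(v^i\nabla\eta^i\big)\,.
\]
For smooth maps this follows from the Piola identity and $\curl\nabla=0$, and it extends to Lipschitz maps by mollification. Hence both components have mean zero and the second is divergence-free, so $L_\xi v\in Y$.

Thus $\xi\mapsto L_\xi$ is a continuous quadratic polynomial on $X$ with values in the bounded operators from $X$ to $Y$. By Lemma \ref{lem:iso} and the Neumann series, $L_\xi^{-1}$ exists and depends smoothly on $\xi$ near $0$. Since $(0,\omega_0)=L_0u_0\in Y$, Picard's theorem provides $T>0$ and a solution $\xi\in C^\infty([0,T];X)$ of
\begin{equation}\label{ode}
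\xi_t=L_\xi^{-1}(0,\omega_0)\,,\qquad\xi(0)=0\,.
\end{equation}
Set $v=\xi_t=\eta_t$. Then $v(0)=u_0$, and \eqref{ode} says that
\begin{equation}\label{cauchy}
\cof\nabla\eta:\nabla v=0\,,\qquad\nabla v^i\times\nabla\eta^i=\omega_0\,.
\end{equation}
These are Cauchy's Lagrangian equations.

We decrease $T$ so that $\xi(t)$ has Lipschitz constant at most $1/2$ for $t\le T$. Then $\eta(\cdot,t)$ is a bi-Lipschitz bijection of $\R^3$ that commutes with the periods, and hence a bi-Lipschitz bijection of $\Omega$. The first equation in \eqref{cauchy} states that $\p_t\det\nabla\eta=0$, so $\det\nabla\eta=1$.

\subsection{The flow gives a solution of the Euler equations}
Define $u=v\circ\eta^{-1}$ and $a=v_t\circ\eta^{-1}$. These fields are Lipschitz in $(x,t)$. By construction, $\eta$ is the flow of $u$ and $u(\cdot,0)=u_0$, and the chain rule gives $a=u_t+\nabla_uu$ almost everywhere. Both fields have mean zero, because $v$ and $v_t$ do and $\eta$ preserves volume.

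For any Lipschitz vector field $b$ we have, almost everywhere,
\begin{equation}\label{pull}
(\dv b)\circ\eta=\cof\nabla\eta:\nabla(b\circ\eta)\,,\qquad
(\curl b)\circ\eta=\nabla\eta\,\big[\nabla(b^i\circ\eta)\times\nabla\eta^i\big]\,.
\end{equation}
Indeed, $\nabla(b^i\circ\eta)=(\p_jb^i\circ\eta)\nabla\eta^j$, while $\det\nabla\eta=1$ gives $\cof\nabla\eta=(\nabla\eta)^{-T}$ and $\nabla\eta^l\cdot(\nabla\eta^j\times\nabla\eta^i)=\varepsilon_{lji}$, the permutation symbol.

Taking $b=u$ in \eqref{pull} and using \eqref{cauchy}, we find that
\begin{equation}\label{vort}
\dv u=0\,,\qquad(\curl u)\circ\eta=\nabla\eta\,\omega_0\,.
\end{equation}
Next, we differentiate the second equation of \eqref{cauchy} in time. Since $\nabla v^i\times\nabla v^i=0$, the result is $\nabla v^i_t\times\nabla\eta^i=0$. By \eqref{pull} with $b=a$, this means that $\curl a=0$. A curl-free periodic field with mean zero is the gradient of a periodic function. Hence $a=-\nabla p$, and \eqref{euler} holds.

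\subsection{Regularity and uniqueness}
Since $v(t)$ and $\xi(t)$ belong to $X$, Lemma \ref{lem:comp} applies on each side of $\Gamma$ and gives $u^\pm(\cdot,t)\in H^k(\Omega^\pm(t))$.

To treat $\Gamma(t)$, fix $x_0\in\Gamma$ and take $z$ and $Z$ as in Section \ref{sec:normal}. Let $\tilde\eta$ be an $H^k$ extension of $\eta^+(\cdot,t)$ across $\Gamma$. Lemma \ref{lem:comp} with $\Phi=Z^{-1}$ shows that $\tilde\eta\circ Z$ is $H^k$ near the origin, so its trace $\eta(z(\cdot),t)$ is $H^{k-0.5}$. This trace is an immersion because $\eta$ is bi-Lipschitz. Thus the embedded surface $\Gamma(t)=\eta(\Gamma,t)$ is of class $H^{k-0.5}$.

The invertible matrix $\nabla\eta^+$ carries tangent vectors of $\Gamma$ to tangent vectors of $\Gamma(t)$. Therefore \eqref{vort} shows that the conditions (\ref{data}b) persist.

Finally, let $\tilde u\in L^2(0,T;W^{1,\infty}(\Omega))$ be another solution with the same initial data. Then $-\tilde u_t$ is the Leray projection of $\nabla_{\tilde u}\tilde u$, and so lies in $L^1(0,T;L^2(\Omega))$. This justifies the energy estimate for $w=u-\tilde u$:
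\[
\frac12\frac{d}{dt}\|w\|_{L^2}^2=-\int_\Omega\nabla_wu\cdot w\,dx\le\|\nabla u\|_{L^\infty}\|w\|_{L^2}^2\,.
\]
By Gronwall's inequality, $w=0$. \qed

\section{Piecewise regularity: Proof of Theorem \ref{thm:key}}\label{sec:key}
We use induction on $m$. The case $m=0$ is Plancherel's theorem. Suppose that $1\le m\le s$ and that \eqref{key} holds for $m-1$. Write $M=1+\|\Pi\|_{H^s}$ and $(\Curl w)_{li}=\p_lw^i-\p_iw^l$.

\medskip\noindent
{\bf Step 1. Tangential and normal parts.} Fix $j$ and $f\in H^m(\Omega)$, and split the vector field $fe_j$ as
\[
fe_j=\tau+\nu\,,\qquad\nu=f\,\Pi e_j\,.
\]
On $\Gamma$, the field $\tau$ is tangential and the field $\nu$ is normal. By Lemma \ref{lem:prod},
\begin{equation}\label{split}
\|\tau\|_{H^m(\Omega)}+\|\nu\|_{H^m(\Omega)}\le CM\|f\|_{H^m(\Omega)}\,.
\end{equation}
For $g\in H^1(\Omega)$, the divergence theorem gives $\p_l(\chi g)=\chi\,\p_lg-g\,n^l\,dS$ in $\mathcal D'(\Omega)$, where $dS$ is surface measure on $\Gamma$. Since $\tau\cdot n=0$ and $n^l\nu^i-n^i\nu^l=0$ on $\Gamma$, the surface terms vanish in the two combinations
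\begin{equation}\label{gauss}
\dv(\chi\tau)=\chi\dv\tau\,,\qquad\Curl(\chi\nu)=\chi\Curl\nu\,.
\end{equation}

\medskip\noindent
{\bf Step 2. Subtracting the jump.} Let $q$ be the vector field with components $q^i=R_{ij}(\chi f)$. Then $\Curl q=0$ and $\dv q=\p_j(\chi f)=\dv(\chi\tau+\chi\nu)$. By \eqref{gauss}, the field $w=q-\chi\nu\in L^2(\Omega)$ satisfies
\[
\dv w=\chi\dv\tau\,,\qquad\Curl w=-\chi\Curl\nu\,.
\]
On taking Fourier transforms, one sees that $\p_hw^i=R_{hi}\dv w+R_{hl}(\Curl w)_{li}$. Hence
\begin{equation}\label{rec}
\p_hw^i=R_{hi}\big(\chi\dv\tau\big)-R_{hl}\big(\chi(\Curl\nu)_{li}\big)\,.
\end{equation}

\medskip\noindent
{\bf Step 3. The induction step.} By \eqref{split}, $\dv\tau$ and $\Curl\nu$ have $H^{m-1}(\Omega)$ norms at most $CM\|f\|_{H^m}$. The induction hypothesis therefore applies to each term in \eqref{rec}, and gives
\[
\|\nabla w\|_{\cH^{m-1}}\le CM^m\|f\|_{H^m}\,.
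\]
We also have $\|w\|_{L^2}+\|\chi\nu\|_{\cH^m}\le CM\|f\|_{H^m}$. Since $q=w+\chi\nu$, the estimate \eqref{key} follows. \qed

\appendix
\section{Standard facts about Sobolev spaces}
Let $d\le3$, and let $O$ be $\R^d$, a torus, or a bounded Lipschitz domain in one of these. We use the following classical results \cite{AF,St}:
\begin{itemize}
\item the embeddings $H^1(O)\subset L^4(O)$ and $H^2(O)\subset C^{0,1/2}(\overline O)$;
\item the existence of a bounded extension operator from $H^m(O)$ to $H^m$ of the ambient space;
\item the trace theorem: for $k\ge1$, restriction $H^k(\R^d)\to H^{k-0.5}(\R^{d-1})$ is bounded and has a bounded right inverse.
\end{itemize}
When $O$ is a ball of radius $r\le1$, rescaling shows that the constants below grow at most like a power of $1/r$.

\begin{lemma}\label{lem:prod}
Let $s\ge2$ be an integer and $f\in H^s(O)$. Then $\|f\|_{C^{0,1/2}}\le C\|f\|_{H^s}$, and
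\[
\|fg\|_{H^m(O)}\le C\|f\|_{H^s(O)}\|g\|_{H^m(O)}\qquad\text{for }m=0,\dots,s\,.
\]
If $O$ is bounded and $|f|\ge c>0$, then $\|1/f\|_{H^s(O)}$ is bounded by a polynomial in $\|f\|_{H^s(O)}$ and $1/c$.
\end{lemma}

\begin{proof}
The first claim is the embedding above. For $i+j\le m$, estimate $\nabla^if\,\nabla^jg$ in $L^2$ by H\"older's inequality, using the exponents $(\infty,2)$ if $i\le s-2$, $(4,4)$ if $i=s-1$, and $(2,\infty)$ if $i=s$. Derivatives of $1/f$ are sums of terms $f^{-j-1}\nabla^{i_1}f\cdots\nabla^{i_j}f$ with $i_1+\dots+i_j\le s$, and the same three exponents bound these.
\end{proof}

\begin{lemma}\label{lem:comp}
Let $O$ be bounded and $k\ge3$. Let $\Phi$ be a $C^1$ diffeomorphism of $O$ onto its image, with $\nabla\Phi\in H^{k-1}(O)$ and $|\det\nabla\Phi|\ge c>0$. For $m=0,\dots,k$, the map $f\mapsto f\circ\Phi^{-1}$ sends $H^m(O)$ to $H^m(\Phi(O))$, with norm bounded by a polynomial in $\|\nabla\Phi\|_{H^{k-1}}$ and $1/c$. In particular, if $O\subset\R^d$, then $\Phi^{-1}\in H^k(\Phi(O))$.
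\end{lemma}

\begin{proof}
The case $m=0$ is a change of variables. For $m\ge1$,
\[
\nabla(f\circ\Phi^{-1})=\big[\nabla f\,(\nabla\Phi)^{-1}\big]\circ\Phi^{-1}\,.
\]
By Cramer's rule and Lemma \ref{lem:prod}, $(\nabla\Phi)^{-1}\in H^{k-1}(O)$. The bracket is therefore in $H^{m-1}(O)$, and the claim follows by induction. For the last assertion, take $f(x)=x$.
\end{proof}

\end{document}
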